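\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{backgroundtheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
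\newcommand{\bS}{\mathbf S}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}

\title{Products of projective spaces and quadrics by sliding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs, at full strength, of the three theorems of Ghosh and
Kov\'acs that characterize projective spaces, quadrics and their products by
inclusions of Schur bundles. Both product theorems follow from one argument, in
which a curve is slid along each of the fibrations attached to the given
foliations. This replaces the induction on the number of factors, the
classification of all fibers and the descent of ampleness. We also give a short
proof that the summands of a split tangent bundle on a weak Fano manifold are
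integrable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A complex projective manifold whose tangent bundle is positive enough must be a
projective space $\PP^n$ or a smooth quadric $Q_n\subset\PP^{n+1}$. Theorems of
this kind go back to Kobayashi--Ochiai \cite{KO73} and Mori \cite{Mor79}. They
were extended to subsheaves of $T_X$ and of its exterior powers in
\cite{Wah83,AW01,ADK08}, and to tensor powers by Druel and Paris.

\begin{backgroundtheorem}[{Druel--Paris \cite[Theorems A and B]{DP13}}]
Let $Z$ be a smooth complex projective variety of dimension $n\ge1$. Suppose
that there are an integer $t\ge1$, an ample vector bundle $\cH$ of rank at least
$t$, and a nonzero map $\det\cH\to T_Z^{\otimes t}$. Then $Z\simeq\PP^n$, or
$n\ge2$ and $(Z,\cH)\simeq(Q_n,\OO(1)^{\oplus t})$.
\end{backgroundtheorem}

Ghosh \cite{Gho26} used this to treat exterior and symmetric powers of ample
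bundles. Products of projective spaces have been characterized through their
rational curves by Occhetta \cite{Occ06} and Araujo \cite{Ara06}. Recently Ghosh
and Kov\'acs \cite{GK26} passed to arbitrary Schur functors $\bS_\lambda$ and to
products of projective spaces and quadrics. The purpose of this paper is to give
simpler proofs of their three main theorems. The first concerns a single factor.
A vector bundle is \emph{unipotent} if it is a successive extension of trivial
bundles; the zero bundle is allowed.

\begin{theorem}[{\cite[Theorem 1.1]{GK26}}]\label{thm:one}
On a smooth complex projective variety $X$ of dimension $n>0$, consider an
extension $0\to T_X\to\cD\to\cU\to0$ with $\cU$ unipotent, and an ample bundle
$\cE$ of rank $r$. Suppose that there is an injection of sheaves
$\bS_\lambda\cE\hookrightarrow\bS_\lambda\cD$, where $\lambda$ is a nonzero
partition of length $\ell(\lambda)\le r$. Then one of the following holds.
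\begin{enumerate}
\item[(a)] $X\simeq\PP^n$ and $\cE\simeq\OO(1)^{\oplus r}$.
\item[(b)] $X\simeq\PP^n$, $r=n$ and $\cE\simeq T_{\PP^n}$.
\item[(c)] $X\simeq\PP^n$, $r=n$, $\cE\simeq\OO(2)\oplus\OO(1)^{\oplus(n-1)}$
and $\lambda=(k^n)$ for some $k\ge1$.
\item[(d)] $X\simeq Q_n$ with $n\ge2$, $r\le n$, $\cE\simeq\OO(1)^{\oplus r}$,
and $\lambda=(k^r)$ with $k$ even or $r=n$. Moreover, the injection takes values
in $\bS_\lambda T_X\subseteq\bS_\lambda\cD$.
\end{enumerate}
In particular, on $\PP^n$ we have $\det\cE\simeq\OO(l)$ with
$r\le l\le r(n+1)/n$.
\end{theorem}

The other two theorems share most of their hypotheses, so we give these a name.
A \emph{Schur system} on $X$ consists of an integer $r\ge1$ and, for
$1\le i\le r$, a subbundle $\cE_i\subseteq T_X$ of rank $n_i\ge1$, a nef bundle
$\cV_i$ of rank $r_i\ge1$, and a nonzero partition $\lambda_i$ with
$\ell(\lambda_i)\le\min\{r_i,n_i\}$, such that
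\begin{enumerate}
\item $\cF:=\bigoplus_i\cE_i\to T_X$ is the inclusion of a subbundle,
\item there are injections of sheaves
$\theta_i:\bS_{\lambda_i}\cV_i\hookrightarrow\bS_{\lambda_i}\cE_i$, and
\item $\cA:=\bigotimes_i\cV_i$ is ample.
\end{enumerate}
A \emph{regular foliation} is a subbundle of $T_X$ that is \emph{integrable},
meaning closed under the Lie bracket. A bundle is \emph{almost nef} if it is nef
on every irreducible curve not contained in some fixed countable union of proper
subvarieties.

\begin{theorem}[{\cite[Theorems 1.2 and 4.1]{GK26}}]\label{thm:two}
Let a Schur system be given on a smooth complex projective variety $X$, and
suppose that each $\cE_i$ is an almost nef regular foliation. Then there is an
isomorphism $X\simeq Z_1\times\dots\times Z_r$ under which
\[
 \cE_i=\pr_i^*T_{Z_i}\subseteq T_X,\qquad \cV_i\simeq\pr_i^*\cT_i .
\]
Here $Z_i$ is $\PP^{n_i}$, or $Q_{n_i}$ with $n_i\ge2$, and $\cT_i$ is an ample
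bundle of rank $r_i\le n_i$ with an injection
$\bS_{\lambda_i}\cT_i\hookrightarrow\bS_{\lambda_i}T_{Z_i}$. Each triple
$(Z_i,\cT_i,\lambda_i)$ is one of the triples $(X,\cE,\lambda)$ listed in
Theorem~\ref{thm:one}, and case \textup{(c)} occurs for every $k\ge1$. In
particular $\cF=T_X$, the variety $X$ is Fano, and each $\cV_i$ is globally
generated.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{GK26}}]\label{thm:three}
Let a Schur system be given on a smooth complex projective variety $X$ that is
weak Fano, that is, has $-K_X$ nef and big. If $\cF$ is integrable, then all the
conclusions of Theorem~\ref{thm:two} hold.
\end{theorem}

\subsection{Strategy of proof}

Structure theorems for foliations attach to each $\cE_i$ a smooth fibration
$f_i:X\to Y_i$ whose fibers are tangent to $\cE_i$. The real problem is to show
that these fibers span $T_X$.

The proof in \cite{GK26} passes to $Y_1$ and uses induction on $r$, so it must
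show that every hypothesis descends to $Y_1$. For ampleness this is delicate.
All fibers of $f_1$ are first identified, using the deformation rigidity of
$\PP^n$ and $Q_n$. The positivity of certain direct images is then derived by
adapting proofs from \cite{DP13}.

We stay on $X$ and use all the $f_i$ together. If $f_i$ is pulled back to a
curve, then $\cV_i$ cannot be ample on the total space as long as $\theta_i$
remains injective there. This follows by applying the Druel--Paris theorem to the
\emph{total space}, without knowing the fibers. Consequently a general curve can
be slid along the fibers of $f_i$ until $\cV_i$ has a quotient of very small
degree on it. Sliding does not affect the other $\cV_j$, or any line bundle $M$
that is trivial on the fibers of all the $f_i$. After $r$ slides the ampleness
of $\cA$ is contradicted, unless $M$ has degree zero on the curve. One choice of
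$M$ now shows that $X$ is rationally connected, and a second shows that the
fibers span $T_X$. Ehresmann's theorem then gives the product.

For Theorem~\ref{thm:one} we reduce to the Druel--Paris theorem, as is done in
\cite{Gho26,GK26}. We then split the extension $\cD$ and compare slopes. This
removes the need for Schur filtrations and Littlewood--Richardson
decompositions, and treats all quadrics at once.

Besides standard results, we use the Druel--Paris theorem, the classification of
uniform bundles \cite{EHS80}, and the foliation theorems of Iwai \cite{Iwa22}
(with \cite{HP19}) and Druel \cite{Dru17}. All of these are published, and all
are also used in \cite{GK26}. No result of \cite{GK26} is assumed. The
elementary steps that we share with that paper are credited and proved where
they occur. Its proof of Theorem~\ref{thm:three} also relies on H\"oring's recent
theorem \cite{Hor26}, which we replace by a direct argument.

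\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:one} proves
Theorem~\ref{thm:one} and the non-ampleness statement over curves.
Section~\ref{sec:product} contains the sliding argument and the proof of
Theorem~\ref{thm:two}. Section~\ref{sec:fano} proves Theorem~\ref{thm:three}.

\section{Preliminaries}\label{sec:prelim}

We work over $\CC$. Varieties are irreducible, and subbundles have locally free
quotients. A \emph{curve in $X$} is a morphism $\gamma:C\to X$ from a smooth
connected projective curve. For a line bundle $M$ we write
$M\cdot\gamma=\deg\gamma^*M$.

\subsection{Schur functors}\label{subsec:schur}
We refer to \cite[Lecture 6]{FH91}. Let $\lambda$ be a partition of $m\ge1$ and
let $\cV$ be a bundle of rank $s\ge\ell(\lambda)$. Then $\bS_\lambda\cV$ is the
nonzero direct summand of $\cV^{\otimes m}$ cut out by a Young idempotent. The
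functor $\bS_\lambda$ commutes with pullback and takes subbundles to subbundles.

If $\cV=L_1\oplus\dots\oplus L_s$ is a sum of line bundles, then so is
$\bS_\lambda\cV$. It has one summand for each semistandard tableau of shape
$\lambda$ with entries in $\{1,\dots,s\}$, namely the product of the $L_j$ over
the entries $j$. The rank $d_\lambda(s)$ of $\bS_\lambda\cV$ satisfies
\begin{equation}\label{eq:rank}
 d_\lambda(s')<d_\lambda(s)\ \text{ for }0\le s'<s,
 \qquad\qquad
 d_\lambda(s)=1\iff\lambda=(k^s)\text{ for some }k,
\end{equation}
and $\bS_{(k^s)}\cV=(\det\cV)^k$.

The action of scalar matrices shows that $\det\bS_\lambda\cV=(\det\cV)^q$, where
$sq=m\,d_\lambda(s)$. In particular the slope of $\bS_\lambda\cV$ is $m$ times
that of $\cV$. As in \cite{Gho26,GK26}, the $d_\lambda(s)$-th exterior power of
an injection $\bS_\lambda\cV\hookrightarrow\bS_\lambda\cD\subseteq\cD^{\otimes m}$
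therefore gives an injection
\begin{equation}\label{eq:det}
 (\det\cV)^q\hookrightarrow\cD^{\otimes sq},\qquad q\ge1 .
\end{equation}

\subsection{Positivity}
We use the basic properties of nef and ample bundles from
\cite[Chapter 6]{Laz04}. Let $M$ be a line bundle and $c\in\QQ$. The twist
$\cV\langle cM\rangle$ is \emph{nef} or \emph{ample} if the class $\OO(1)+cM$ is
so on the space $\PP(\cV)$ of rank one quotients. Thus
\begin{equation}\label{eq:nef}
 \cV\langle-cM\rangle\text{ is nef}\iff
 \deg N\ge c\,M\cdot\gamma\ \text{ for all curves $\gamma$ and line bundles }
 \gamma^*\cV\twoheadrightarrow N .
\end{equation}
A bundle is \emph{numerically flat} if it and its dual are nef. Equivalently, it
is nef with numerically trivial determinant. Unipotent bundles are numerically
flat. Every numerically flat bundle is a successive extension of unitary flat
bundles \cite[Theorem 1.18]{DPS94}.

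\subsection{Rational connectedness}\label{subsec:rc}
Let $F$ be a smooth projective rationally connected variety, possibly a point.
Then $F$ is simply connected, and $H^0(F,\Omega_F^p)=H^p(F,\OO_F)=0$ for $p>0$.
If $\dim F>0$, a general point lies on a \emph{very free} rational curve, that is,
one on which $T_F$ is ample \cite[Chapter 4]{Deb01}. By the previous paragraph,
numerically flat bundles on $F$ are trivial.

If one fiber of a smooth projective family over a connected base is rationally
connected, then all fibers are \cite[IV.3.11]{Kol96}. Weak Fano manifolds are
rationally connected \cite{Zha06}.

\section{Schur functor characterization of $\PP^n$ and $Q_n$}\label{sec:one}

This section proves Theorem~\ref{thm:one}. Its first step also yields
Corollary~\ref{cor:curve}, on which the product theorems rest.

\subsection{Recognizing the variety}

\begin{lemma}\label{lem:tensor}
Let $0\to\cT\to\cD\to\cP\to0$ be an exact sequence of vector bundles on a smooth
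projective variety of positive dimension, with $\cP$ numerically flat. Suppose
that $\bS_\lambda\cV\hookrightarrow\bS_\lambda\cD$, where $\cV$ is ample of rank
$s\ge\ell(\lambda)\ge1$. Then there is a nonzero map
$(\det\cV)^a\to\cT^{\otimes t}$ for some integers $a,t$ with $1\le t\le sa$.
\end{lemma}

\begin{proof}
Put $L=\det\cV$. By \eqref{eq:det} we have $L^q\hookrightarrow\cD^{\otimes R}$
with $R=sq$. The bundle $\cD^{\otimes R}$ has a filtration with quotients of the
form $\cT^{\otimes u}\otimes\cP^{\otimes(R-u)}$. So for some $0\le u\le R$ there
is a nonzero map
\[
 \varphi:\cQ\otimes L^q\to\cT^{\otimes u},
 \qquad \cQ:=(\cP^\vee)^{\otimes(R-u)} .
\]
Since $\cQ$ is nef, the source is ample, and hence $u\ge1$. If $u=R$, take
$(a,t)=(q,R)$.

Suppose that $u\le R-1$. The bundle $\Sym^s\cQ\otimes L$ is ample. For $k\gg0$
its $k$-th symmetric power is globally generated, and so is the quotient
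$\Sym^{sk}\cQ\otimes L^k$. Consider the nonzero map
\[
 \Sym^{sk}\varphi:\ (\Sym^{sk}\cQ\otimes L^k)\otimes L^{(R-1)k}
 \longrightarrow\Sym^{sk}(\cT^{\otimes u})\subseteq\cT^{\otimes usk}.
\]
Its source is generated by copies of $L^{(R-1)k}$, and it is nonzero on one of
them. Take $a=(R-1)k$ and $t=usk$.
\end{proof}

When $\cT$ is contained in the tangent bundle, the lemma says that the
Druel--Paris theorem applies to $\cH=\cV^{\oplus a}$.

\begin{corollary}\label{cor:curve}
Let $h:S\to C$ be a smooth morphism from a smooth projective variety onto a
curve, with connected fibers, possibly points. Let
$0\to T_{S/C}\to\cD\to\cP\to0$ be exact, with $\cP$ numerically flat. If $\cV$
is a bundle of rank at least $\ell(\lambda)\ge1$ with
$\bS_\lambda\cV\hookrightarrow\bS_\lambda\cD$, then $\cV$ is not ample.
\end{corollary}

\begin{proof}
Otherwise Lemma~\ref{lem:tensor} gives a nonzero map
$\psi:(\det\cV)^a\to T_{S/C}^{\otimes t}$ with $t\ge1$. Thus $\dim S\ge2$, and
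by the Druel--Paris theorem $S$ is a projective space or a quadric. Since $S$
maps onto a curve, it is $\PP^1\times\PP^1$ and $h$ is a projection. But
$T_{S/C}$ is then trivial on each fiber of the other projection, so $\psi$
vanishes on all these fibers. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:one}}
By Lemma~\ref{lem:tensor} and the Druel--Paris theorem, either $X\simeq\PP^n$, or
$X\simeq Q_n$ with $n\ge2$ and $\cE(-1)^{\oplus a}$ is trivial. In the second
case the direct summand $\cE(-1)$ is trivial too.

In both cases $H^1(X,\OO_X)=H^1(X,T_X)=0$. Hence $\cU$ is trivial and
$\cD=T_X\oplus\OO_X^{\oplus g}$ for some $g\ge0$. Put $m=|\lambda|$. Then
\begin{equation}\label{eq:split}
 \bS_\lambda\cE\hookrightarrow\bS_\lambda\cD\subseteq\cD^{\otimes m}
 =T_X^{\otimes m}\oplus\bigl(\text{copies of }T_X^{\otimes u}\text{ with }u<m\bigr).
\end{equation}
Normalize slopes so that $\OO(1)$ has slope $1$. The slope $\kappa$ of $T_X$ is
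then $(n+1)/n$ on $\PP^n$ and $1$ on $Q_n$. The symmetric metric on $X$ is
K\"ahler--Einstein, so $T_X^{\otimes u}$ is Hermite--Einstein, and therefore
semistable of slope $u\kappa$ \cite[Theorem V.8.3]{Kob87}.

\subsubsection{The quadric}
Here $\bS_\lambda\cE=\OO(m)^{\oplus d_\lambda(r)}$. By semistability it has no
nonzero map to $T_X^{\otimes u}$ for $u<m$. By \eqref{eq:split}, its image lies
in $\bS_\lambda\cD\cap T_X^{\otimes m}=\bS_\lambda T_X$. This gives $r\le n$ by
\eqref{eq:rank}, and also
\[
 d_\lambda(r)\le h^0\bigl(X,\bS_\lambda(T_X(-1))\bigr).
\]
On the symmetric space $Q_n=\SO(n+2)/(\SO(2)\times\SO(n))$, the bundle $T_X(-1)$
is Hermite--Einstein of slope zero. Its holonomy is the standard representation
of $\SO(n)$. By the Bochner principle \cite[Theorem III.1.9]{Kob87}, the
holomorphic sections of $\bS_\lambda(T_X(-1))$ are parallel. Evaluating at a
point, we get
\[
 1\le d_\lambda(r)\le\dim(\bS_\lambda\CC^n)^{\SO_n}.
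\]

We recall the classical bound for these invariants. By complete reducibility we
may count invariant linear forms $\phi$ instead. Let $B\subset\GL_n$ be the upper
triangular subgroup and $v$ a highest weight vector. The set $\SO_n\cdot B$ is
dense in $\GL_n$, because $\mathfrak{so}_n\oplus\mathfrak b=\mathfrak{gl}_n$. So
$\SO_n\cdot v$ spans the irreducible module $\bS_\lambda\CC^n$, and $\phi$ is
determined by $\phi(v)$. The invariants therefore have dimension one. Since
$\phi(v)\ne0$ for $\phi\neq0$, every matrix $\operatorname{diag}(\pm1,\dots,\pm1)$
of determinant one fixes $v$. This means that
$\lambda_1\equiv\dots\equiv\lambda_n\pmod 2$.

Thus $d_\lambda(r)=1$, and $\lambda=(k^r)$ by \eqref{eq:rank}. If $r<n$, then
$\lambda_n=0$, so $k$ is even. This is case (d).

\subsubsection{Projective space}
Write $\det\cE=\OO(l)$. On each line, $\cE$ is a sum of $r$ line bundles of
positive degree, so $l\ge r$. By \eqref{eq:split}, nonzero subsheaves of
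$\bS_\lambda\cE$ have slope at most $m(n+1)/n$. Since $\bS_\lambda\cE$ has slope
$ml/r$, we get $l\le r(n+1)/n$. If $l=r$, then $\cE(-1)$ is trivial on every
line, and hence trivial \cite[Theorem I.3.2.1]{OSS80}. This is case (a).

Suppose that $l>r$. The bound on $l$ then forces $r\ge n$. To prove $r\le n$ we
count summands on a line, as in \cite[\S3]{GK26}. Restriction to a general line
gives an injection of sheaves on $\PP^1$,
\[
 \bS_\lambda\bigl(\OO(2)\oplus\OO(1)^{\oplus(r-1)}\bigr)
 \subseteq\bS_\lambda(\cE|_{\PP^1})\hookrightarrow
 \bS_\lambda\bigl(\OO(2)\oplus\OO(1)^{\oplus(n-1)}\oplus\OO^{\oplus g}\bigr).
\]
For each $c$, the right side has at least as many summands of degree $\ge c$ as
the left side. If $\lambda=(m)$, take $c=2m-1$. The two counts are $r$ and $n$,
so $r\le n$. Otherwise $\bar\lambda=(\lambda_2,\lambda_3,\dots)$ is nonzero, and
we take $c=m+\lambda_1$. In a semistandard tableau the entry $1$ occurs only in
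the first row. So degree $c$ is reached exactly when the first row consists of
$1$'s and all other entries index copies of $\OO(1)$. This gives
$d_{\bar\lambda}(r-1)\le d_{\bar\lambda}(n-1)$, and again $r\le n$ by
\eqref{eq:rank}.

Hence $r=n$ and $l=n+1$, and $\cE$ has splitting type $(2,1,\dots,1)$ on every
line. By \cite{EHS80}, a rank $n$ bundle on $\PP^n$ with constant splitting type
is a sum of line bundles, or a twist of $T_{\PP^n}$ or of $\Omega_{\PP^n}$. A
twist of $\Omega_{\PP^n}$ can have our splitting type only for $n\le2$, and it is
then a twist of $T_{\PP^n}$. So either we are in case (b), or
$\cE\simeq\OO(2)\oplus\OO(1)^{\oplus(n-1)}$. In the latter case
$\bS_\lambda\cE$ contains $\OO(m+\lambda_1)$, and the slope bound gives
$n\lambda_1\le m$. Since $\ell(\lambda)\le n$, this forces
$\lambda=(\lambda_1^{\,n})$, which is case (c). \qed

\section{Characterizing products among smooth projective varieties}
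\label{sec:product}

Both product theorems will be deduced from the following statement.

\begin{theorem}\label{thm:core}
Let a Schur system be given on a smooth projective variety $X$. Suppose that for
each $i$ there is a smooth morphism $f_i:X\to Y_i$ onto a smooth projective
variety, with rationally connected fibers, possibly points, such that
\begin{enumerate}
\item[(A)] $T_{X/Y_i}\subseteq\cE_i$, and $\cE_i/T_{X/Y_i}$ is numerically flat,
\item[(B)] $\det(T_X/\cF)$ is numerically trivial on some fiber of $f_i$.
\end{enumerate}
Then all the conclusions of Theorem~\ref{thm:two} hold.
\end{theorem}

\subsection{A descent lemma}
The descent of $\cV$ in part (ii) below is as in \cite[Lemma 4.7]{GK26}. The last
assertion is what will allow us to slide a curve more than once.

\begin{lemma}\label{lem:descent}
Let $f:X\to Y$ be a smooth morphism of smooth projective varieties with
rationally connected fibers.
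\begin{enumerate}
\item[(i)] A line bundle that is numerically trivial on one fiber is a pullback
from $Y$.
\item[(ii)] Let $\cE$ be a subbundle of $f^*\cG$ for some bundle $\cG$ on $Y$.
Let $\theta:\bS_\lambda\cV\hookrightarrow\bS_\lambda\cE$ be an injection, where
$\cV$ is nef of rank at least $\ell(\lambda)\ge1$. Then $\cV$ is a pullback from
$Y$. Moreover, the open set of points $x$ at which the linear map $\theta(x)$ is
injective is a union of fibers of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
A bundle that is numerically flat on every fiber is trivial on every fiber by
\S\ref{subsec:rc}. It is then a pullback by Grauert's theorem. Since $f$ is a
topological fiber bundle, a line bundle that is numerically trivial on one fiber
is so on all fibers. This proves (i).

For (ii), restrict \eqref{eq:det} to a general fiber $F$. The nef line bundle
$(\det\cV)^q|_F$ injects into a trivial bundle. So its inverse is effective, and
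it must be trivial. Thus $\det\cV$ is numerically trivial on every fiber, and
$\cV$ is a pullback by the first paragraph. Finally, compose $\theta$ with the
subbundle inclusion $\bS_\lambda\cE\subseteq f^*\bS_\lambda\cG$. On each fiber
this is a map between trivial bundles, so its rank is constant there.
\end{proof}

\subsection{Sliding curves}
Assume the hypotheses of Theorem~\ref{thm:core}. Let $U_j\subseteq X$ be the
dense open set of points $x$ at which $\theta_j(x)$ is injective, and put
$U=\bigcap_jU_j$. For $j\ne i$, the subbundle $\cE_j$ meets
$T_{X/Y_i}\subseteq\cE_i$ in zero at every point. So $df_i$ embeds $\cE_j$ as a
subbundle of $f_i^*T_{Y_i}$, and Lemma~\ref{lem:descent}(ii) shows that
\begin{equation}\label{eq:const}
 \text{for $j\ne i$, the bundle $\cV_j$ and the set $U_j$ are pulled back from $Y_i$.}
\end{equation}
In particular, on a fiber of $f_i$ the ample bundle $\cA$ is a sum of copies of
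$\cV_i$. Hence $\cV_i$ is ample on every fiber of $f_i$.

The next proposition is the main step. The idea of comparing quotient line
bundles on curves with a fixed divisor also appears in
\cite[Proposition 4.16]{GK26}.

\begin{proposition}\label{prop:slide}
Let $M$ be a line bundle on $X$ that is numerically trivial on some fiber of each
$f_i$. Then $M\cdot\gamma_0=0$ for every curve $\gamma_0$ that meets $U$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:descent}(i), $M$ is a pullback from each $Y_i$. Suppose that
$M\cdot\gamma_0\ne0$. Replacing $M$ by $M^{-1}$ if necessary, we may assume that
$M\cdot\gamma_0>0$. Choose a rational $\varepsilon>0$ such that
$\cA\langle-r\varepsilon M\rangle$ is ample. We construct curves
$\gamma_1,\dots,\gamma_r$ in $X$ such that
\begin{enumerate}
\item[(a)] $M\cdot\gamma_k>0$,
\item[(b)] $\gamma_k$ meets $U_j$ for each $j>k$, and
\item[(c)] for each $j\le k$, the bundle $\gamma_k^*\cV_j$ has a quotient line
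bundle of degree less than $\varepsilon M\cdot\gamma_k$.
\end{enumerate}
For $k=r$, the tensor product of the quotients in (c) is a quotient line bundle
of $\gamma_r^*\cA$ of degree less than $r\varepsilon M\cdot\gamma_r$. This
contradicts \eqref{eq:nef}, so the construction will finish the proof.

The curve $\gamma_0$ satisfies (a)--(c) for $k=0$. Suppose that
$\gamma=\gamma_{k-1}:C\to X$ has been constructed. Let $S=X\times_{Y_k}C$, with
projections $g:S\to X$ and $h:S\to C$. Then $S$ is a smooth projective variety,
$h$ is smooth with connected fibers, and $T_{S/C}=g^*T_{X/Y_k}$. Since
$f_kg=f_k\gamma h$, it follows from \eqref{eq:const} that
\begin{equation}\label{eq:carry}
 g^*M\simeq h^*\gamma^*M,\qquad
 g^*\cV_j\simeq h^*\gamma^*\cV_j,\qquad
 g^{-1}U_j=h^{-1}\gamma^{-1}U_j\qquad(j\ne k).
\end{equation}

The image of $g$ contains $\gamma(C)$, so it meets $U_k$. Therefore
$g^*\theta_k$ is an injection of sheaves. By (A) and Corollary~\ref{cor:curve},
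the bundle $\cV:=g^*\cV_k$ is not ample. On the other hand, $\cV$ is ample on the
fibers of $h$, and $\gamma^*M$ is ample on $C$. So $\cV\langle b\,g^*M\rangle$ is
ample for $b\gg0$ \cite[1.7.8 and 1.7.10]{Laz04}. A positive combination of an
ample class and a nef class is ample. Hence
$\cV\langle-\varepsilon g^*M\rangle$ is not nef.

By \eqref{eq:nef} there are a curve $\delta:C'\to S$ and a quotient line bundle
$N$ of $\delta^*\cV$ such that, with $\gamma_k:=g\delta$,
\[
 0\le\deg N<\varepsilon M\cdot\gamma_k .
\]
The first inequality holds because $\cV_k$ is nef. This proves (a), and (c) for
$j=k$. By (a) and \eqref{eq:carry}, the map $h\delta:C'\to C$ is nonconstant, so
it is a finite cover. Now \eqref{eq:carry} carries (b) for $j>k$ and (c) for $j<k$
from $\gamma$ to $\gamma_k$, since both sides of the inequality in (c) are
multiplied by $\deg(h\delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:core}}

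\subsubsection{$X$ is rationally connected}
Let $\rho:X^\circ\to R$ be the maximal rationally connected fibration
\cite[IV.5]{Kol96}. It is a proper surjection defined on a dense open subset of
$X$, and its general fiber is rationally connected. A very general fiber $G$
contains every rational curve of $X$ that meets it. Thus $G$ contains a fiber of
each $f_i$.

Suppose that $\dim R>0$. Let $\Delta\subset X$ be the closure of the preimage of a
nonzero effective Cartier divisor on $R$. Then $\Delta$ is disjoint from a very
general $G$, so Proposition~\ref{prop:slide} applies to $M=\OO_X(\Delta)$. But a
general complete intersection curve meets $U$ and has positive intersection with
$\Delta$. Hence $R$ is a point.

\subsubsection{The fibers span $T_X$}
Consider the vector bundle $\cN=T_X/\bigoplus_iT_{X/Y_i}$. By (A), $\det\cN$ is
numerically equivalent to $\det(T_X/\cF)$. By (B) and
Proposition~\ref{prop:slide}, it has degree zero on a very free rational curve
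through a general point. On such a curve every nonzero quotient of $T_X$ has
positive degree. Therefore $\cN=0$, that is,
\[
 T_X=\cE_1\oplus\dots\oplus\cE_r,\qquad\cE_i=T_{X/Y_i}.
\]

\subsubsection{$X$ is a product}
This is the usual application of Ehresmann's theorem; compare
\cite{Bea00,Hor07}. The differential $df_i$ identifies
$\cE_i':=\bigoplus_{j\ne i}\cE_j$ with $f_i^*T_{Y_i}$. Since
$f_{i*}\OO_X=\OO_{Y_i}$, the projectors of this decomposition come from $Y_i$. So
for $j\ne i$, the bundle $\cE_j$ is locally generated by lifts $v$ of vector
fields on $Y_i$. Such lifts satisfy $[\cE_i,v]\subseteq\cE_i$. Hence
$[\cE_i,\cE_j]\subseteq\cE_i+\cE_j$ for all $i$ and $j$, and every $\cE_i'$ is
integrable.

Thus $\cE_i'$ is a flat holomorphic connection on the proper submersion $f_i$.
The base $Y_i$ is rationally connected, being an image of $X$, and so it is simply
connected. Parallel transport to a fixed fiber $Z_i$ therefore defines a morphism
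$p_i:X\to Z_i$ with $\ker dp_i=\cE_i'$. The map
$(p_1,\dots,p_r):X\to\prod_iZ_i$ is \'etale, and its differential takes $\cE_i$ to
$\pr_i^*T_{Z_i}$. Its target is simply connected, so it is an isomorphism.

\subsubsection{The factors}
Lemma~\ref{lem:descent}(ii), applied to $\pr_i$ and $\theta_i$, gives
$\cV_i\simeq\pr_i^*\cT_i$ for a bundle $\cT_i$ on $Z_i$. Restrict to a slice
$Z_i\times\{\mathrm{pt}\}$ that meets $U_i$. This slice is a fiber of $f_i$, so
$\cT_i$ is ample, and $\theta_i$ restricts to an injection
$\bS_{\lambda_i}\cT_i\hookrightarrow\bS_{\lambda_i}T_{Z_i}$. Then $r_i\le n_i$ by
\eqref{eq:rank}, and Theorem~\ref{thm:one} with $\cU=0$ classifies
$(Z_i,\cT_i,\lambda_i)$. All the varieties in that list are Fano, and all the
bundles are globally generated. Finally, case (c) occurs for every $k$, because
$\bS_{(k^n)}$ takes both $\OO(2)\oplus\OO(1)^{\oplus(n-1)}$ and $T_{\PP^n}$ to
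$\OO(k(n+1))$. \qed

\subsection{Proof of Theorem~\ref{thm:two}}
The fibrations are provided by the following result.

\begin{backgroundtheorem}[{\cite[Theorem 1.1]{Iwa22}, \cite[Theorem 1.8]{HP19}}]
Let $\cE$ be an almost nef regular foliation on a smooth projective variety $X$.
If $c_1(\cE)\neq0$, there is a smooth morphism $f:X\to Y$ onto a smooth projective
variety, with rationally connected fibers, such that $T_{X/Y}\subseteq\cE$ and
$\cE/T_{X/Y}$ is numerically flat. If $c_1(\cE)=0$, then $\cE$ is numerically
flat.
\end{backgroundtheorem}

Apply this to each $\cE_i$, taking $f_i=\id_X$ when $c_1(\cE_i)=0$. Then (A)
holds.

To check (B), let $F$ be the fiber of $f_i$ through a very general point $x$. We
may assume that $\dim F>0$. The bundle $(T_X/\cF)|_F$ is a quotient of the trivial
bundle $(T_X/T_{X/Y_i})|_F$. So its determinant is globally generated, and by (A)
it is numerically equivalent to $\bigotimes_{j\ne i}(\det\cE_j)^{-1}|_F$. Take an
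irreducible curve through $x$ that is a complete intersection of ample divisors
on $F$. Every $\cE_j$ is nef on this curve, so $\det(T_X/\cF)$ has degree at most
zero on it. A globally generated line bundle on $F$ with this property is trivial.
Thus (B) holds, and Theorem~\ref{thm:core} applies. \qed

\section{Characterizing products among weak Fano varieties}\label{sec:fano}

To apply Theorem~\ref{thm:core} in the weak Fano case, we need each $\cE_i$ to be
integrable. This comes from the following fact.

\begin{proposition}\label{prop:split}
If $W$ is a weak Fano manifold and $T_W=\cG_1\oplus\cG_2$, then $\cG_1$ is
integrable.
\end{proposition}

The statement is known. H\"oring \cite[Theorem 1.1]{Hor26} proves it for varieties
of Fano type by running a minimal model program, and the preprint \cite{OAI26}
treats all rationally connected manifolds. Our proof uses only the cone and base
point free theorems. The decomposition of $H^1(W,\Omega_W)$ that it exploits goes
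back to Beauville \cite[Lemma 3.1]{Bea00}. Its second half is close in spirit to
\cite[Theorem 3.3]{CP02} and \cite[\S3]{Hor26}.

We will use repeatedly that the general fiber of a fibration of a weak Fano
manifold is weak Fano. This holds by adjunction, since a nef and big divisor stays
nef and big on a general fiber.

\subsection{Proof of Proposition~\ref{prop:split}}
The cone $\overline{\mathrm{NE}}(W)$ is generated by finitely many curves, and every
nef line bundle on $W$ is semiample \cite[Theorems 3.3 and 3.7]{KM98}. Since
$H^2(W,\OO_W)=0$, we have
\[
 N^1(W)\otimes\CC=H^1(W,\Omega_W)=H^1(W,\cG_1^\vee)\oplus H^1(W,\cG_2^\vee).
\]
Let $\pi$ be the projector of $\Omega_W$ onto $\cG_1^\vee$. It acts on
$H^1(V,\Omega_V)$ for every open $V\subseteq W$, compatibly with restriction.

Let $L$ be a line bundle spanning an extremal ray of the nef cone, and let $\gamma$
be a curve with $L\cdot\gamma=0$. Since $L$ is semiample, some positive power of
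$L$ has a section that vanishes nowhere on $\gamma$. So that power is trivial on a
neighborhood $V$ of the curve. Then $c_1(L)$ restricts to zero in
$H^1(V,\Omega_V)$, and hence so does $\pi c_1(L)$. In particular
$\pi c_1(L)\cdot\gamma=0$. These curves $\gamma$ generate a facet of
$\overline{\mathrm{NE}}(W)$, so they span the hyperplane $L^\perp$. It follows that
$\pi c_1(L)$ is a multiple of $c_1(L)$. As $\pi$ is a projector, $c_1(L)$ lies in
one of the two summands above.

Adding up generators of all the extremal rays, we obtain nef line bundles $A_1$ and
$A_2$ with $c_1(A_k)\in H^1(W,\cG_k^\vee)$ and $A_1\otimes A_2$ ample. Let $e_k$ be
the rank of $\cG_k$; we may assume that $e_1>0$. The class $c_1(A_2)^{e_2+1}$
vanishes, because it comes from the cohomology of $\bigwedge^{e_2+1}\cG_2^\vee=0$.
So the fibration $\sigma$ defined by a multiple of $A_2$ has image of dimension at
most $e_2$. Its general fiber $F$ is a weak Fano manifold of dimension $d\ge e_1$,
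and $A_1|_F$ is ample.

The conormal bundle of $F$ is trivial, and $H^0(F,\Omega_F)=0$. Hence $\pi$
preserves the conormal bundle and induces a projector $\pi_F$ of $\Omega_F$. This
projector fixes $\alpha=c_1(A_1|_F)$, so $\det\pi_F$ fixes the nonzero class
$\alpha^d\in H^d(F,\Omega_F^d)$. Thus $\pi_F$ is invertible, and so $\pi_F=\id$.
This says that the forms annihilating $\cG_1$ restrict to zero on $F$, that is,
$T_F\subseteq\cG_1|_F$. Since $d\ge e_1$, equality holds. Therefore
$\cG_1=\ker d\sigma$ on a dense open set, and $\cG_1$ is integrable. \qed

\subsection{Proof of Theorem~\ref{thm:three}}
Here the fibrations are provided by Druel's theorem.

\begin{backgroundtheorem}[{\cite{Dru17}; Theorem 1.2 of the arXiv version}]
Every regular foliation on a weak Fano manifold $X$ equals $T_{X/Y}$ for a smooth
morphism $X\to Y$ with connected fibers onto a smooth projective variety.
\end{backgroundtheorem}

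Write $\cF=T_{X/B}$ for such a morphism $p:X\to B$. A general fiber $W$ of $p$ is
weak Fano, and $T_W=\bigoplus_i\cE_i|_W$. By Proposition~\ref{prop:split}, each
$\cE_i|_W$ is integrable. Brackets of vector fields tangent to the fibers are
computed fiber by fiber. So the $\OO_X$-linear map
$\bigwedge^2\cE_i\to T_X/\cE_i$ induced by the bracket vanishes on a dense set, and
$\cE_i$ is a regular foliation.

Druel's theorem now gives smooth morphisms $f_i:X\to Y_i$ with $\cE_i=T_{X/Y_i}$,
so (A) holds. The general fiber of $f_i$ is weak Fano, so all its fibers are
rationally connected by \S\ref{subsec:rc}. Each of them lies in a fiber of $p$,
where $T_X/\cF=p^*T_B$ is trivial. Thus (B) holds, and Theorem~\ref{thm:core}
applies. \qed

\end{document}
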